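\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

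\title{Chern numbers of continuous models of topological phases from a large mass limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the index formulas of Bourne and Rennie, which identify the semifinite index pairing for a twisted crossed product by $\R^d$ with the higher Chern numbers. The index is written as the trace of the $(d+2)$-th power of a block operator that depends on a mass. Two terms survive the spinor trace. As the mass tends to infinity, one vanishes and the other converges to the Chern number. The argument treats both parities together and applies directly to the Sobolev algebra. It uses neither the local index formula nor the geometric identity of the tight-binding proofs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the index formulas for twisted crossed products $B\rtimes_\theta\R^d$, the observable algebras of disordered quantum systems in the continuum. The main theorem of Bourne and Rennie \cite{BR} expresses the semifinite index of a unitary ($d$ odd) or a projection ($d$ even) as a higher Chern number. It is stated for a smooth algebra in \cite[Theorems 4.2 and 4.4]{BR}. In \cite[Theorems 5.9 and 5.10]{BR} it is extended to a Sobolev algebra related to dynamical localisation, and the pairing is shown to be integral and stable under deformation when the disorder is ergodic. We give a simpler proof of all four statements.

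We know of two earlier routes to such formulas in general dimension. The first, taken in \cite{BR} and in \cite{Andersson}, constructs a smoothly summable spectral triple and applies the non-unital local index formula \cite{CGRS}. The Sobolev case then needs a further argument. The second comes from the tight-binding approximation \cite{BES,PLB,PSB}. It evaluates the Chern character of the Dirac phase with an exact geometric identity, which generalises Connes' formula for the area of a triangle \cite{Connes}. The most general result of this kind, and the closest to ours, is the Sobolev index theorem of Schulz-Baldes and Stoiber \cite{SBS}. They obtain summability from a theory of noncommutative Besov spaces and a Peller criterion, and then compare two cyclic cocycles.

Our starting point is that the index is defined using a doubled Dirac operator with a mass $m$, and does not depend on $m$. It equals a constant times $\Tr(JZ^{d+2})$, where $J$ is a self-adjoint unitary and
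$$
 Z=\begin{pmatrix}V&b\\ b^*&0\end{pmatrix}.
$$
Here $V$ is of order $1/m$ and linear in the Clifford generators, $b$ contains no Clifford generator, and both are spread over a volume $m^d$. The spinor trace removes every term with fewer than $d$ factors of $V$. Only $V^{d+2}$ and $bb^*V^d$ remain. The first tends to zero as $m\to\infty$. The second tends to the Chern number times the integral of $1-|y|^2$ over the unit ball. The estimates needed for this all come from one Hausdorff--Young inequality, and require only one derivative in $L^{d+1}$.

The individual tools are not new. The trace formula for the index is that of Calder\'on and Fedosov, in the form used in \cite{Connes,ASS}, and the doubling is due to Connes \cite{Connes}. Computing an index in a classical limit is a familiar method for elliptic operators on $\R^n$; see \cite{Fedosov}, \cite[Section 19.3]{Hormander} and \cite{ENN}. Counting Clifford generators is standard in local index theory \cite{Getzler} and also appears in \cite{BR}. Hausdorff--Young inequalities for operators were proved by Russo \cite{Russo} and applied to commutators by Janson and Wolff \cite{JW}. Our contribution is the reduction to two terms and their evaluation at large mass, which replaces both the local index formula and the geometric identity.

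Section \ref{sec:setting} sets up the traces and the pairing, and Section \ref{sec:scaling} contains the analysis. The odd and even formulas are proved in Section \ref{sec:chern}. In Section \ref{sec:sobolev} we specialise them to the algebras of \cite{BR} and treat ergodic measures. Our odd constant is half of the one printed in the arXiv version of \cite{BR}, whose numbering we follow. Remark \ref{rem:constant} gives an example showing that this correction is necessary. The standard facts that we quote are listed in Appendix \ref{app}. No result of \cite{BR} is used.

\section{Twisted crossed products, traces and the index pairing}\label{sec:setting}

\subsection{Preliminaries on twisted dynamical systems}

Let $B$ be a separable complex $C^*$-algebra and $(B,\R^d,\alpha,\theta)$ a twisted dynamical system \cite{PR} with $\theta(x,-x)=1$. Let $\tau_B$ be a faithful, densely defined, lower semicontinuous and $\alpha$-invariant trace on $B$. On $L^2(\R^d)\otimes L^2(B,\tau_B)$ we have the von Neumann algebra $\calN=\calB(L^2(\R^d))\,\bar\otimes\,B''$, its trace $\Tr_\tau=\Tr\otimes\tau_B$, and the position operators $X=(X_1,\dots,X_d)$. A function $f\in C_c(\R^d,B)$ acts by twisted convolution,
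$$
 (\pi(f)\psi)(x)=\int_{\R^d}\theta(-x,x-y)\,\alpha_{-y}(f(x-y))\,\psi(y)\,\dd y .
$$
We write $\calM\subset\calN$ for the von Neumann algebra generated by these operators. It is preserved by the dual action $\beta_k(a)=e^{ik\cdot X}ae^{-ik\cdot X}$, $k\in\R^d$.

Right convolution by the point mass at $z\in\R^d$ is the unitary
$$
 (R_z\psi)(x)=\theta(-x,x-z)\,\alpha_{-z}(\psi(x-z)).
$$
It commutes with $\calM$ because twisted convolution is associative. Conjugation by $R_z$ preserves $\calN$ and $\Tr_\tau$, and sends $h(X)$ to $h(X-z)$.

\begin{lemma}\label{lem:trace}
There is a faithful normal semifinite $\beta$-invariant trace $\calT$ on $\calM$ such that $\calT(\pi(f)^*\pi(f))=\int\tau_B(f(x)^*f(x))\,\dd x$ and
\begin{equation}\label{eq:trace}
 \Tr_\tau\big(h_1(X)\,a_1a_2\,h_2(X)\big)=\calT(a_1a_2)\int_{\R^d}h_1h_2\,\dd x
\end{equation}
for $a_1,a_2\in\calM\cap L^2(\calM,\calT)$ and $h_1,h_2\in L^2(\R^d)\cap L^\infty(\R^d)$.
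\end{lemma}

\begin{proof}
Let $a\in\calM$ and let $h_1,h_2$ be bounded functions of $L^2$-norm one. We have $\int|h_i|^2(X\pm z)\,\dd z=1$. Normality of $\Tr_\tau$ and conjugation by $R_z$ therefore give
$$
 \|ah_2(X)\|_2^2=\int\|h_1(X+z)ah_2(X)\|_2^2\,\dd z=\int\|h_1(X)ah_2(X-z)\|_2^2\,\dd z=\|h_1(X)a\|_2^2 .
$$
So the normal weight $\calT(a^*a):=\|ah_2(X)\|_2^2$ is independent of $h_2$ and satisfies $\calT(a^*a)=\calT(aa^*)$. Taking $h_2>0$ shows that it is faithful, and replacing $h_2$ by $e^{-ik\cdot x}h_2$ shows that it is $\beta$-invariant. The value on $\pi(f)^*\pi(f)$ is read off from the integral kernel, using the invariance of $\tau_B$. This value is finite for a weakly dense set of $\pi(f)$, so $\calT$ is semifinite. Equation \eqref{eq:trace} follows by polarisation.
\end{proof}

Polarising also gives $\calT(\pi(f_1\ast f_2))=\tau_B((f_1\ast f_2)(0))$ for square-integrable $f_1,f_2$, so $\calT$ is the trace that appears in the formulas of \cite{BR}. From now on, $L^q$-norms of elements of $\calM$ refer to $\calT$, while those of operators involving $X$ refer to $\Tr_\tau$. We extend both traces to matrices without changing notation. Lemma \ref{lem:trace} and the results of Section \ref{sec:scaling} hold verbatim for matrices over $\calM$.

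\subsection{Sobolev algebras}

For $1\le q<\infty$, let $\calW_q$ be the set of $a\in\calM\cap L^q(\calM)$ for which the limits
$$
 \partial_ja=\lim_{t\to0}\frac{\beta_{te_j}(a)-a}{it},\qquad j=1,\dots,d,
$$
exist in $L^q(\calM)$. We give it the norm $\|a\|_q+\sum_j\|\partial_ja\|_q$. The derivatives need not be bounded. The space $\calW_q$ is a $*$-algebra on which the Leibniz rule holds, and $\partial_j$ extends the derivation $\pi(f)\mapsto[X_j,\pi(f)]=\pi(x_jf)$. For $a\in\calW_q$ the map $k\mapsto\beta_k(a)$ is $C^1$ in $L^q$, and so
\begin{equation}\label{eq:difference}
 \|\beta_k(a)-a\|_q\le|k|\sum_j\|\partial_ja\|_q,\qquad
 \lim_{\eps\to0}\frac{\beta_{\eps k}(a)-a}{\eps}=i\sum_jk_j\partial_ja .
\end{equation}
Derivatives of scalar matrices are zero. We write $da=\sum_j\partial_ja\,\dd x^j$, and $da^*$ means $d(a^*)$. The trace of a $d$-form is the trace of its coefficient, so that
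$$
 \calT(a_0\,da_1\cdots da_d)=\sum_{\sigma\in S_d}(-1)^\sigma\,\calT\big(a_0\,\partial_{\sigma(1)}a_1\cdots\partial_{\sigma(d)}a_d\big).
$$
On forms, $\calT$ is a graded trace.

\begin{lemma}\label{lem:stokes}
\begin{enumerate}
\item If $a_0,\dots,a_d$ are matrices over $\calW_{d+1}$, then
$$\calT(da_0\,a_1\,da_2\cdots da_d)+\calT(a_0\,da_1\,da_2\cdots da_d)=0.$$
\item If $a_1,\dots,a_d$ are matrices over $\calW_d$ and $v$ is a scalar matrix, then $\calT(v\,da_1\cdots da_d)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By H\"older's inequality we may replace each $a_i$ by a mollification $\int\rho(k)\beta_k(a_i)\,\dd k$ with $\rho\in C_c^\infty(\R^d)$. The expressions are then $\calT(d\zeta)$ for $\zeta=a_0a_1\,da_2\cdots da_d$ and $\zeta=va_1\,da_2\cdots da_d$ respectively. The coefficients of $\zeta$ lie in $\calW_1$, where $\calT\circ\partial_j=0$ by invariance.
\end{proof}

\subsection{The index pairing}

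Put $n=\lfloor d/2\rfloor$ and let $\gamma^1,\dots,\gamma^d$ be anticommuting self-adjoint unitaries on $\C^{2^n}$. We use the orientations of \cite{BR}. For even $d$ the grading is $\gamma=(-i)^n\gamma^1\cdots\gamma^d$. For odd $d$ we choose $\gamma^1\cdots\gamma^d=-i^n$ and set $\gamma=1$. In both cases
$$
 \kappa:=\Tr(\gamma\gamma^1\cdots\gamma^d)=(-1)^d(2i)^n .
$$
The operator $D=\sum_jX_j\gamma^j$ is not invertible, so the pairing is defined by doubling it with a mass $m>0$. Write $\eps=1/m$ and
$$
 g(x)=(1+|x|^2)^{-1/2},\qquad s_j(x)=x_jg(x).
$$
The phase of the doubled operator is the self-adjoint unitary
$$
 F_\eps=\sgn\begin{pmatrix}D&m\\ m&-D\end{pmatrix}
 =\begin{pmatrix}\sum_j\gamma^js_j(\eps X)&g(\eps X)\\ g(\eps X)&-\sum_j\gamma^js_j(\eps X)\end{pmatrix}.
$$
For even $d$ it anticommutes with the grading $\hat\gamma=\diag(\gamma,-\gamma)$.

Let $\calW_{d+1}^\sim$ be the unitisation of $\calW_{d+1}$. A matrix $a\in M_\ell(\calW_{d+1}^\sim)$ has a scalar part $1_a\in M_\ell(\C)$, and we put $\hat a=\diag(a,1_a)$. The pairing with a unitary $u$ ($d$ odd) or a projection $p$ ($d$ even) is the semifinite Fredholm index of
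\begin{equation}\label{eq:toeplitz}
 P\hat uP,\quad P=\tfrac12(1+F),\qquad\text{or}\qquad \hat pF_+\hat p,\quad F_+=\tfrac12(1-\hat\gamma)F\tfrac12(1+\hat\gamma),
\end{equation}
with $F=F_\eps$. We denote it by $\Index_\tau(u)$ or $\Index_\tau(p)$. We show in Section \ref{sec:chern} that it is defined and independent of $\eps$.

\section{A Hausdorff--Young inequality and the scaling limit}\label{sec:scaling}

Our Fourier convention is $h(x)=\int\hat h(k)e^{ik\cdot x}\,\dd k$. For $2\le q<\infty$, with conjugate exponent $q'$, we consider the Bochner space of symbols
$$
 \calE_q=L^{q'}\big(\R^d;L^q(\calM)\big).
$$
If $\xi\in\calE_q$ takes values in $\calM$ and $\int\|\xi(k)\|\,\dd k<\infty$, we define $\Op_\eps(\xi)\in\calN$ by the weak integral
$$
 \Op_\eps(\xi)=\int_{\R^d}\xi(k)\,e^{i\eps k\cdot X}\,\dd k .
$$
For example, if $a\in\calM\cap L^q(\calM)$ and $\hat h\in L^1\cap L^{q'}$, then
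\begin{equation}\label{eq:symbols}
 a\,h(\eps X)=\Op_\eps\big(\hat h(k)\,a\big),\qquad h(\eps X)\,a=\Op_\eps\big(\hat h(k)\,\beta_{\eps k}(a)\big).
\end{equation}

\begin{lemma}\label{lem:HY}
We have $\|\Op_\eps(\xi)\|_q\le(2\pi/\eps)^{d/q}\|\xi\|_{\calE_q}$. Hence $\Op_\eps$ extends to a bounded map $\calE_q\to L^q(\calN)$, which commutes with left multiplication by $\calM$.
\end{lemma}

\begin{proof}
Suppose first that $\xi$ is a simple function with values in $\calM\cap L^1(\calM)$. The triangle inequality, and Equation \eqref{eq:trace} together with Plancherel's theorem, give
$$
 \|\Op_\eps(\xi)\|\le\int\|\xi(k)\|\,\dd k,\qquad
 \|\Op_\eps(\xi)\|_2^2=(2\pi/\eps)^d\int\|\xi(k)\|_2^2\,\dd k .
$$
The inequality follows by Riesz--Thorin interpolation. For general $\xi$, restrict it to a large box, average over small dyadic cubes, and multiply on the left by finite-trace projections increasing to $1$. The resulting simple functions converge to $\xi$ in $\calE_q$. Their images converge boundedly and strongly to $\Op_\eps(\xi)$, so the inequality persists by (A2).
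\end{proof}

For the rest of the paper we fix $q=d+1$.

\begin{lemma}\label{lem:limit}
For $i=0,\dots,d$, suppose that $\xi_i^\eps$ converges in $\calE_q$ as $\eps\to0$ to a finite sum $\sum_l\hat h_{il}\,a_{il}$, where $\hat h_{il}\in L^{q'}(\R^d)$ and $a_{il}\in L^q(\calM)$. Put $A_i(x)=\sum_lh_{il}(x)a_{il}$. Then
$$
 \lim_{\eps\to0}\eps^d\,\Tr_\tau\big(\Op_\eps(\xi_0^\eps)\cdots\Op_\eps(\xi_d^\eps)\big)=\int_{\R^d}\calT\big(A_0(x)\cdots A_d(x)\big)\,\dd x .
$$
\end{lemma}

\begin{proof}
By H\"older's inequality and Lemma \ref{lem:HY}, the expression on the left is a multilinear form on $\calE_q$, bounded uniformly in $\eps$. The right side is continuous in $\hat h_{il}$ and $a_{il}$ by the classical Hausdorff--Young inequality. We may therefore assume that $\xi_i^\eps=\hat h_ia_i$, with $h_i$ a Schwartz function and $a_i\in\calM\cap L^1(\calM)$.

For such $h$ and $a$, the symbol $\hat h(k)(\beta_{\eps k}(a)-a)$ tends to zero in $\calE_2$. So $\|[h(\eps X),a]\|_2=o(\eps^{-d/2})$ by \eqref{eq:symbols} and Lemma \ref{lem:HY}. Up to errors of this size in $L^2(\calN)$, we can replace
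$$
 a_0h_0(\eps X)\ \text{ by }\ h_0(\eps X)a_0,\qquad
 a_1h_1(\eps X)\cdots a_dh_d(\eps X)\ \text{ by }\ a_1\cdots a_d\,(h_1\cdots h_d)(\eps X).
$$
All four operators have $L^2$-norm $O(\eps^{-d/2})$. By \eqref{eq:trace}, the trace of the product is therefore $\eps^{-d}\,\calT(a_0\cdots a_d)\int h_0\cdots h_d\,\dd x+o(\eps^{-d})$.
\end{proof}

It remains to check that the entries of $F_\eps$ fit into this calculus. Write $s_{jl}=\partial s_j/\partial x_l$.

\begin{lemma}\label{lem:commutator}
The Fourier transforms of $g$, $g^2$ and $s_{jl}$ lie in $L^1\cap L^{q'}$. For $a\in\calW_q$ we have
$$
 [s_j(\eps X),a]=\eps\Op_\eps(\xi^\eps),\qquad\text{where }\ \xi^\eps\to\sum_l\hat s_{jl}\,\partial_la\ \text{ in $\calE_q$ as $\eps\to0$.}
$$
\end{lemma}

\begin{proof}
We use the identities
$$
 g(x)=\frac2{\sqrt\pi}\int_0^\infty e^{-t^2(1+|x|^2)}\,\dd t,\qquad g(x)^2=2\int_0^\infty te^{-t^2(1+|x|^2)}\,\dd t .
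$$
They show that each of $g$, $g^2$ and $s_{jl}$ has the form $\int_0^\infty h(tx)\,t^re^{-t^2}\,\dd t$, with $h$ Schwartz and $r\in\{0,1\}$. The Fourier transform of $h(t\,\cdot)$ has $L^1$-norm $\|\hat h\|_1$ and $L^{q'}$-norm $t^{-d/q}\|\hat h\|_{q'}$. Since $d/q<1$, the first claim follows.

Define $s_j^\delta$ like $s_j=x_jg$, but integrating only over $t>\delta$. Then $\hat s_j^\delta\in L^1\cap L^{q'}$, and \eqref{eq:symbols} gives
$$
 [s_j^\delta(\eps X),a]=\Op_\eps\big(\hat s_j^\delta(k)(\beta_{\eps k}(a)-a)\big).
$$
Let $\delta\to0$. The left side converges boundedly and strongly to $[s_j(\eps X),a]$. By the first paragraph, $ik_l\hat s_j^\delta\to\hat s_{jl}$ in $L^{q'}$ for each $l$. Thus $|k|\hat s_j^\delta\to|k|\varphi_j$ in $L^{q'}$ for a function $\varphi_j$ with $ik_l\varphi_j=\hat s_{jl}$. The inequality in \eqref{eq:difference} shows that the symbols converge in $\calE_q$. By (A2), the commutator has the stated form with
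$$
 \xi^\eps(k)=\varphi_j(k)\,\frac{\beta_{\eps k}(a)-a}{\eps}.
$$
The limit as $\eps\to0$ follows from \eqref{eq:difference} by dominated convergence.
\end{proof}

\section{The Chern number formulas}\label{sec:chern}

We first treat the two parities together. For odd $d$, let $u\in M_\ell(\calW_{d+1}^\sim)$ be a unitary. For even $d$, let $p\in M_\ell(\calW_{d+1}^\sim)$ be a projection and put $u=2p-1$. Set
$$
 (J,\,w,\,K_d)=\begin{cases}(1,\ 1,\ -2^{-d-2}),&d\text{ odd},\\ (\hat\gamma\hat u,\ u,\ 2^{-d-3}),&d\text{ even}.\end{cases}
$$
The operator $J$ is block diagonal, with upper corner $\gamma w$.

\begin{lemma}\label{lem:index}
Let $F$ be a self-adjoint unitary, anticommuting with $\hat\gamma$ if $d$ is even, and suppose that $Z=\hat u^*F\hat u-F$ lies in $L^{d+1}$. Then $J$ commutes with $Z$, the operator \eqref{eq:toeplitz} is unitary modulo compacts, and its index is $K_d\Tr_\tau(JZ^{d+2})$.
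\end{lemma}

\begin{proof}
Let $d$ be odd and put $Q=\hat u^*P\hat u$, so that $Z=2(Q-P)$. Up to the unitary $\hat u^*$, our operator is $QP$, mapping the range of $P$ to the range of $Q$. We have
$$
 P-PQP=P(Z/2)^2,\qquad Q-QPQ=Q(Z/2)^2,
$$
and $Z^2$ commutes with $P$ and $Q$. By (A4) with exponent $(d+1)/2$, the index is
$$
 \Tr_\tau\big((P-Q)(Z/2)^{d+1}\big)=-2^{-d-2}\Tr_\tau(Z^{d+2}).
$$

Let $d$ be even. Both $\hat\gamma$ and $\hat u$ anticommute with $Z$, so $J$ commutes with $Z$. Since $Z=-2\big(\hat pF(1-\hat p)+(1-\hat p)F\hat p\big)$, we have $\hat p-(\hat pF\hat p)^2=\hat p(Z/2)^2$. By (A4) with exponent $(d+2)/2$, the index is $\Tr_\tau(\hat\gamma\hat p(Z/2)^{d+2})$. Finally, $F$ commutes with $Z^2$ and anticommutes with $\hat\gamma$. Hence $\Tr_\tau(\hat\gamma Z^{d+2})=0$, and $\hat p$ may be replaced by $\hat u/2$.
\end{proof}

Now take $F=F_\eps$, and write
$$
 v=1_u,\qquad a=u-v,\qquad c=u^*v-1=a^*v,\qquad \eta=u^*du .
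$$
Since $v$ commutes with functions of $X$,
$$
 Z=\begin{pmatrix}V&b\\ b^*&0\end{pmatrix},\qquad V=\sum_j\gamma^jV_j,\qquad V_j=u^*[s_j(\eps X),a],\qquad b=c\,g(\eps X).
$$
By Lemmas \ref{lem:HY} and \ref{lem:commutator}, both $V$ and $b$ lie in $L^{d+1}$. So Lemma \ref{lem:index} applies for every $\eps>0$. The map $\eps\mapsto F_\eps$ is norm continuous, because $x\cdot\nabla g$ and $x\cdot\nabla s_j$ are bounded. By (A3), the index does not depend on $\eps$.

\begin{lemma}\label{lem:twoterms}
We have
$$
 \Tr_\tau(JZ^{d+2})=\Tr_\tau(\gamma wV^{d+2})+(d+2)\,\kappa\sum_{\sigma\in S_d}(-1)^\sigma\Tr_\tau\big(wbb^*V_{\sigma(1)}\cdots V_{\sigma(d)}\big),
$$
where the traces in the sum do not involve the spinor space.
\end{lemma}

\begin{proof}
Let $Z_1$ and $Z_0$ be the diagonal and off-diagonal parts of $Z$. Each commutes with $J$. Expand $Z^{d+2}$ into words in $Z_1$ and $Z_0$, all of which are trace class. A word with an odd number of letters $Z_0$ is off-diagonal and contributes nothing. We may thus assume that the number $r$ of letters $Z_1$ has the parity of $d$.

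For such $r$, a generator $\gamma^i$ that does not occur among $\gamma^{j_1},\dots,\gamma^{j_r}$ anticommutes with $\gamma\gamma^{j_1}\cdots\gamma^{j_r}$, and so this product has trace zero. Therefore words with $r<d$ contribute nothing. For $r=d$, only permutations $(j_1,\dots,j_d)=(\sigma(1),\dots,\sigma(d))$ contribute, with spinor trace $(-1)^\sigma\kappa$.

The word with $r=d+2$ gives the first term. If $r=d$, then $Z_1Z_0Z_1=0$ forces the two letters $Z_0$ to be cyclically adjacent. There are $d+2$ such words, and each contributes $\Tr_\tau(JZ_0^2Z_1^d)=\Tr_\tau(\gamma wbb^*V^d)$.
\end{proof}

\begin{prop}\label{prop:main}
The index equals $2K_d\,\kappa\,|B^d|\,\calT(wcc^*\eta^d)$, where $|B^d|$ is the volume of the unit ball in $\R^d$.
\end{prop}

\begin{proof}
Let $\eps\to0$ in Lemma \ref{lem:twoterms}. We have $\|V\|\le2$, and Lemmas \ref{lem:HY} and \ref{lem:commutator} give $\|V\|_{d+1}^{d+1}=O(\eps^{d+1}\eps^{-d})$. So the first term is $O(\eps)$.

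For the second term, Equation \eqref{eq:symbols} shows that $wbb^*=wc\,g^2(\eps X)\,c^*$ has the symbol $\widehat{g^2}(k)\,wc\,\beta_{\eps k}(c^*)$. This tends to $\widehat{g^2}\,wcc^*$ in $\calE_q$. By Lemma \ref{lem:commutator}, the symbol of $V_j/\eps$ tends to $\sum_l\hat s_{jl}\,u^*\partial_lu$. Lemma \ref{lem:limit} now gives
$$
 \lim_{\eps\to0}\sum_{\sigma\in S_d}(-1)^\sigma\Tr_\tau\big(wbb^*V_{\sigma(1)}\cdots V_{\sigma(d)}\big)
 =\calT(wcc^*\eta^d)\int_{\R^d}g^2\det(s_{jl})\,\dd x .
$$
The map $s=(s_1,\dots,s_d)$ is an orientation-preserving diffeomorphism of $\R^d$ onto the open unit ball, and $g^2=1-|s|^2$. The integral is therefore
$$
 \int_{|y|<1}(1-|y|^2)\,\dd y=\frac{2|B^d|}{d+2}.
$$
The result follows from Lemma \ref{lem:index}.
\end{proof}

What remains is algebra, based on the identities
\begin{equation}\label{eq:algebra}
 cc^*=2-u^*v-v^*u=a^*u+u^*a,\qquad \eta^2=-da^*\,da .
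\end{equation}

\subsection{Odd formula}

\begin{thm}[Odd index formula]\label{thm:odd}
Let $d=2n+1$ and let $u\in M_\ell(\calW_{d+1}^\sim)$ be a unitary. Then
$$
 \Index_\tau(u)=\frac{(2\pi i)^nn!}{(2n+1)!}\,\calT\big((u^*-1_u^*)\,u\,(u^*du)^d\big).
$$
If $u-1_u$ also has entries in $\calW_d$, then
$$
 \Index_\tau(u)=\frac{(2\pi i)^nn!}{(2n+1)!}\sum_{\sigma\in S_d}(-1)^\sigma\,\calT\bigg(\prod_{j=1}^du^*\partial_{\sigma(j)}u\bigg).
$$
\end{thm}

\begin{proof}
From \eqref{eq:algebra} and $u^*\,du\,u^*=-du^*$ we obtain
$$
 u\eta^d=(-1)^n\,da\,(da^*da)^n,\qquad \eta^du^*=-(-1)^n\,da^*(da\,da^*)^n .
$$
Lemma \ref{lem:stokes}(1) and the graded trace property give
$$
 -\calT\big(a\,da^*(da\,da^*)^n\big)=\calT\big(da\,a^*(da\,da^*)^n\big)=\calT\big(a^*da\,(da^*da)^n\big).
$$
This says that $\calT(u^*a\,\eta^d)=\calT(a^*u\,\eta^d)$, and so $\calT(cc^*\eta^d)=2\,\calT(a^*u\,\eta^d)$. The first formula follows from Proposition \ref{prop:main}, since $|B^d|=2^d\pi^nn!/d!$. The traces in the two formulas differ by $\calT(v^*u\eta^d)=(-1)^n\calT(v^*da\,(da^*da)^n)$, which vanishes by Lemma \ref{lem:stokes}(2).
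\end{proof}

\subsection{Even formula}

\begin{thm}[Even index formula]\label{thm:even}
Let $d=2n$ and let $p\in M_\ell(\calW_{d+1}^\sim)$ be a projection. Then
$$
 \Index_\tau(p)=\frac{(-2\pi i)^n}{n!}\,\calT\big((p-1_p)(dp)^d\big).
$$
If $p-1_p$ also has entries in $\calW_d$, then
$$
 \Index_\tau(p)=\frac{(-2\pi i)^n}{n!}\sum_{\sigma\in S_d}(-1)^\sigma\,\calT\bigg(p\prod_{j=1}^d\partial_{\sigma(j)}p\bigg).
$$
\end{thm}

\begin{proof}
Here $w=u=u^*$ and $a=2(p-1_p)$. By \eqref{eq:algebra}, we have $wcc^*=uau+a$ and $\eta^d=(-1)^n(du)^d$. The latter commutes with $u$, because $du$ anticommutes with $u$. Hence
$$
 \calT(wcc^*\eta^d)=2\,\calT(a\eta^d)=(-1)^n2^{d+2}\,\calT\big((p-1_p)(dp)^d\big).
$$
The first formula follows from Proposition \ref{prop:main}, since $|B^d|=\pi^n/n!$. The second follows from Lemma \ref{lem:stokes}(2).
\end{proof}

\section{The Sobolev algebra and ergodic measures}\label{sec:sobolev}

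\subsection{The algebras of Bourne and Rennie}

Two algebras are used in \cite{BR}. The smooth algebra is $\calA=C_c(\R^d,\Dom(\tau_B))$, where, as in the estimates of \cite[Section 3]{BR}, it is understood that $\int\tau_B(f(x)^*f(x))\,\dd x<\infty$. The Sobolev algebra $\calA_{\mathrm{Sob}}$ is spanned by products of elements of $\calM$ that lie in the completion of $C_c(\R^d,B)$ for each of the norms $\sum_{|\mu|\le N}\|\partial^\mu f\|_r$, with $N\ge0$ and $r\ge1$ integers. In that definition, \cite{BR} writes $\calN$ and $\Tr_\tau$ for what we call $\calM$ and $\calT$. The norms must be taken with $\calT$, since by Lemma \ref{lem:trace} no non-zero element of $\calM$ is $\Tr_\tau$-summable.

\begin{cor}\label{cor:BR}
The second formulas of Theorems \ref{thm:odd} and \ref{thm:even} hold for all unitaries and projections in $M_\ell(\calA^\sim)$ and in $M_\ell(\calA_{\mathrm{Sob}}^\sim)$.
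\end{cor}

\begin{proof}
For $f\in C_c(\R^d,B)$ we have
$$
 \beta_{te_j}(\pi(f))-\pi(f)=i\int_0^t\beta_{t'e_j}(\pi(x_jf))\,\dd t' .
$$
So $\pi(f)\in\calW_r$ whenever $\pi(f)$ and all $\pi(x_jf)$ lie in $L^r(\calM)$. The generators $\partial_j$ are closed on $L^r(\calM)$ and $\calW_r$ is an algebra. Hence $\calA_{\mathrm{Sob}}\subset\calW_r$ for every integer $r\ge1$.

For $f\in\calA$, the operators $\pi(f)$ and $\pi(x_jf)$ lie in $\calM\cap L^2(\calM)$, so $\calA\subset\calW_r$ for all $r\ge2$. This leaves only the algebra $\calA$ with $d=1$, where the trace is to be read as $f\mapsto\tau_B(f(0))$. In that case the first formula of Theorem \ref{thm:odd} applies. It agrees with the second, because the kernel of $\partial_1u$ vanishes at $x=0$.
\end{proof}

\begin{remark}[The odd constant]\label{rem:constant}
The constant printed in \cite[Theorem 4.2]{BR} is $2(2\pi i)^nn!/(2n+1)!$. To see that the factor $2$ must be removed, take $B=\C$ and $d=1$. The Fourier transform identifies $\calM$ with $L^\infty(\R)$, the trace $\calT$ with $(2\pi)^{-1}\int\dd k$, and $\partial_1$ with $i\,\dd/\dd k$. Let $u$ be a smooth unimodular function of winding number one, with $u-1$ compactly supported. Then $\calT(u^*\partial_1u)=-1$. The corresponding Wiener--Hopf operator has index of absolute value $1$, not $2$.
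\end{remark}

\begin{remark}[The undoubled index]
The same index is obtained from $\sgn(D)$ without doubling. Put
$$
 h_j(x)=\frac{x_j}{|x|}-s_j(x)=\frac2{\sqrt\pi}\int_0^\infty x_je^{-t^2|x|^2}(1-e^{-t^2})\,\dd t .
$$
Then $\|\hat h_j\|_{q'}\le C\int_0^\infty t^{-1-d/q}(1-e^{-t^2})\,\dd t<\infty$. Truncating the integral as in Lemma \ref{lem:commutator} shows that \eqref{eq:symbols} holds for $h_j$. So $ah_j(\eps X)$, $h_j(\eps X)a$ and $b$ are $O(\eps^{-d/q})$ in $L^q$. As $\eps\to\infty$, the operator $Z$ therefore converges boundedly and in $L^{d+1}$ to the one defined by $F=\diag(\sgn D,-\sgn D)$. By Lemma \ref{lem:index} the indices agree. For this $F$, the lower block of \eqref{eq:toeplitz} is invertible and contributes nothing.
\end{remark}

\subsection{Pairings with ergodic measures}

Let $B=C(\Omega)$ with $\Omega$ compact, and let $\tau_B$ be integration against an invariant probability measure $\bP$ of full support. Then $\calN=L^\infty(\Omega;\calB(L^2(\R^d)))$ and $\Tr_\tau(A)=\int_\Omega\Tr(A_\omega)\,\dd\bP(\omega)$.

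\begin{thm}\label{thm:ergodic}
Suppose that $\bP$ is ergodic. For almost every $\omega$, the fibre of \eqref{eq:toeplitz} is a Fredholm operator whose ordinary index equals the semifinite index. In particular, the Chern numbers of Theorems \ref{thm:odd} and \ref{thm:even} are integers. They are constant along any path of unitaries or projections for which $u-1_u$ or $p-1_p$ is continuous in $\calW_{d+1}$, and hence along any path that is continuous in the topology of $\calA_{\mathrm{Sob}}$.
\end{thm}

\begin{proof}
Fix $\eps=1$. Since $Z\in L^{d+1}(\calN)$, almost every $Z_\omega$ lies in the Schatten class of order $d+1$. Lemma \ref{lem:index} applies in each such fibre and gives the integer index $I(\omega)=K_d\Tr(J_\omega Z_\omega^{d+2})$. The function $I$ is integrable, and its mean is the semifinite index.

The unitary $R_z$ translates the fibres, commutes with $\hat u$ and translates $X$. So at the translate of almost every $\omega$, the function $I$ equals the index in the fibre over $\omega$ with $X$ shifted by $z$. The functions $g$ and $s_j$ are Lipschitz. For small $z$, the shift thus changes $P\hat uP+1-P$ or $\hat pF_+\hat p$ by less than $1$ in norm, and by (A3) it does not change the index. Small translations generate $\R^d$, so $I$ is invariant. By ergodicity it is almost surely equal to its mean.

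Finally, the Chern numbers are multiples of $\calT(a^*da\,(da^*da)^n)$ or $\calT(a\,(da)^d)$. By H\"older's inequality they are continuous in $a\in M_\ell(\calW_{d+1})$. Being integers, they are constant along continuous paths.
\end{proof}

Corollary \ref{cor:BR} and Theorem \ref{thm:ergodic} contain \cite[Theorems 4.2, 4.4, 5.9 and 5.10]{BR}, with the odd constant corrected.

\section{Concluding remarks}

Sections \ref{sec:scaling} and \ref{sec:chern} use the crossed product only through Equation \eqref{eq:trace} and the invariance of $(\calM,\calT)$ under $\beta$. They apply to any pair of semifinite von Neumann algebras $\calM\subset\calN$, with commuting affiliated operators $X_j$, for which these properties hold.

We chose the exponent $d+1$ so that all factors in Lemma \ref{lem:limit} lie in the same space. This is a much weaker hypothesis than that of \cite{BR}, but it is not optimal: smaller exponents are reached in \cite{SBS}, and the endpoint $d$ in \cite{PLB} for even-dimensional lattice models. The real pairings of \cite{BR} and the factorisation of the Kasparov module in \cite[Section 6]{BR} are separate results, which do not rely on the local index formula, and we have not revisited them.

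\appendix

\section{Summary of semifinite integration and index theory}\label{app}

Let $\calN$ be a von Neumann algebra on a separable Hilbert space, with a faithful normal semifinite trace $\Tr$. Compact means belonging to the norm-closed ideal generated by the projections of finite trace. For (A1) and (A2) we refer to \cite{FK,PX} and \cite[Section 5.1]{BL}.

\begin{enumerate}
\item[(A1)] The spaces $L^q(\calN)$ satisfy H\"older's inequality. For $q<\infty$, the space $\calN\cap L^1$ is dense in $L^q$, and elements of $\calN\cap L^q$ are compact and lie in $L^r$ for all $r\ge q$. The spaces $L^q(\calN)$ form a complex interpolation scale, with $L^\infty=\calN$. The Riesz--Thorin theorem holds for these spaces and for Bochner spaces with values in them.

\item[(A2)] Let $q<\infty$. If a norm-bounded sequence converges strongly to $A$ and converges in $L^q$, then its $L^q$-limit is $A$. If a bounded sequence $A_i$ converges $*$-strongly to $A$ and $Y\in L^q$, then $A_iY\to AY$ and $YA_i\to YA$ in $L^q$. A weakly continuous trace-preserving action of $\R^d$ on $\calN$ induces a strongly continuous group of isometries of $L^q$.

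\item[(A3)] Let $P,Q\in\calN$ be projections. An operator $T\in Q\calN P$ is Fredholm if it is invertible modulo compacts as a map between their ranges. Its index is the trace of the projection onto $\ker T$ in $P$, minus the trace of the projection onto $\ker T^*$ in $Q$. The index is locally constant in norm; see \cite{Breuer} and \cite[Section 3]{CPRS}. If $T$ is unitary modulo compacts, every $T'\in Q\calN P$ with $\|T-T'\|<1$ is Fredholm by a Neumann series, and so has the same index.

\item[(A4)] If $T\in Q\calN P$ and both $P-T^*T$ and $Q-TT^*$ lie in $L^k$ for an integer $k\ge1$, then $T$ is unitary modulo compacts and
$$
 \Index(T)=\Tr\big((P-T^*T)^k\big)-\Tr\big((Q-TT^*)^k\big).
$$
Indeed, the partial isometry in the polar decomposition of $T$ intertwines the two operators on the orthogonal complements of the kernels, and on the kernels they are the identity.
\end{enumerate}

\end{document}
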